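\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{informal}{Theorem}
\renewcommand{\theinformal}{\Alph{informal}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\cube}{\square^d}
\newcommand{\red}{\mathrm{red}}
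\newcommand{\ip}[1]{\langle #1\rangle}

\title{Tree-Like Equivalence for Mapping Space Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The signature of a path of bounded variation determines the path up to tree-like equivalence. Giusti, Lee, Nanda and Oberhauser defined a signature for Lipschitz maps $[0,1]^d\to\R^n$ and asked for the corresponding statement when $d\ge2$. We answer this question for all $d$ and all Lipschitz maps. Two maps have the same signature if and only if their Jacobians agree, up to coordinatewise reparametrization, after a cancellation governed by $d$ height functions. Each equivalence class has a unique reduced form, and its area is the exponential growth rate of the signature. In contrast with paths, a smooth map can have trivial signature without retracing itself in any coordinate direction, and the reduced form need not come from a Lipschitz map.
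\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A feature map $\Phi$ on a space $\cX$ can describe only those functions which are constant on its fibres, so it is important to know what these fibres are. For the path signature, the answer is the uniqueness theorem of Hambly and Lyons. In this article we determine the fibres when $\cX$ is the space of Lipschitz maps from the cube $\cube=[0,1]^d$ to a Euclidean space $V$, and $\Phi$ is the mapping space signature of Giusti, Lee, Nanda and Oberhauser~\cite{GLNO}. We first recall the case of paths.

\subsection{The Path Signature \texorpdfstring{$(d=1)$}{(d=1)}}
Let $S_m(\bx)\in V^{\otimes m}$ be the $m$-th iterated integral of a continuous path $\bx$ of bounded variation. Three facts describe the information in the sequence $(S_m(\bx))_{m\ge0}$. The first label follows~\cite{GLNO}.
\begin{itemize}
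\item[\bf(AL0)] Two paths have the same signature exactly when they are tree-like equivalent. This relation is defined by height functions, which record how a path retraces itself~\cite{HL}.
\item[\bf(RF)] Each class contains a shortest path, called reduced, which is unique up to translation and reparametrization~\cite{HL}.
\item[\bf(AR)] The length of the reduced path is $\lim_m\|m!\,S_m(\bx)\|^{1/m}$~\cite{Med,Sch}.
\end{itemize}

\subsection{The Mapping Space Signature \texorpdfstring{$(d\ge2)$}{(d>1)}}
For a Lipschitz map $\bx:\cube\to V$, write $\hat d\bx=\partial_1\bx\wedge\dots\wedge\partial_d\bx$. The signature of~\cite{GLNO} consists of the tensors
\begin{equation}\label{eq:sig}
\Phi_m^\bpi(\bx)=\int_{D^m_\bpi}\hat d\bx(\bt_1)\otimes\dots\otimes\hat d\bx(\bt_m)\,d\bt\in(\Lambda^dV)^{\otimes m},\qquad \bpi\in\Sigma_m^d,
\end{equation}
where $D^m_\bpi$ is the set of $(\bt_1,\dots,\bt_m)\in(\cube)^m$ with $t_{\pi_j(1),j}<\dots<t_{\pi_j(m),j}$ for every $j$.

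Theorem A of~\cite{GLNO} shows that $\Phi$ is invariant under coordinatewise reparametrization. Their Theorem B gives injectivity, universality and characteristicness once the parametrization is appended to the map. Finding all the invariances of $\Phi$, and with them the analogue of tree-like equivalence, is posed as an open problem in their concluding section.

A natural guess is that $\Phi$ forgets only the slabs along which $\bx$ retraces itself in one coordinate direction. This is false (Example~\ref{ex:smooth}). In the correct notion, every coordinate hyperplane is given a height, and a slab has to cancel only against the part of the cube which is lower in the other directions. We call the removal of all the material of positive height a \emph{pruning}. Two maps are \emph{tree-like equivalent} if their Jacobians have prunings which agree up to coordinatewise reparametrization.

\subsection{Outline}
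Section~\ref{sec:def} gives the definitions, and Section~\ref{sec:inv} shows that pruning preserves the signature. The converse occupies Sections~\ref{sec:marked} to~\ref{sec:inj}. It leads to our first main result, whose formal statement is Theorem~\ref{thm:main}.

\begin{informal}[Informal]
For every $d\ge1$:
\begin{itemize}
\item[\bf(AL0)] two Lipschitz maps have the same mapping space signature if and only if they are tree-like equivalent;
\item[\bf(RF)] each class has a reduced form of least area, unique up to coordinatewise reparametrization;
\item[\bf(AR)] the area of the reduced form is $\lim_m\big(\sum_\bpi\|\Phi_m^\bpi(\bx)\|\big)^{1/m}$.
\end{itemize}
\end{informal}

The proofs for paths use the group structure given by Chen's identity, and no substitute for it is known when $d\ge2$. Instead, we mark coordinate hyperplanes and study the growth rate of the marked signature. A maximal family of hyperplanes which does not raise this rate carries the reduced form. A maximal chain of such families then produces the height functions.

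Section~\ref{sec:structure} examines the equivalence relation. We show that immersions are reduced, that every pruning of a Jacobian is a limit of finite sequences of one-directional cancellations, and that the reduced form need not be the Jacobian of a Lipschitz map. Section~\ref{sec:univ} derives the following consequence, stated formally as Theorem~\ref{thm:univ}.

\begin{informal}[Informal]
With no parametrization appended, the normalized mapping space signature is injective, universal and characteristic on tree-like equivalence classes.
\end{informal}

\subsection{Related Work}
Our arguments draw on two lines of work.
\begin{enumerate}
\item For paths, uniqueness is due to Chen~\cite{Chen} in the piecewise regular case, to Hambly and Lyons~\cite{HL} for bounded variation, and to Boedihardjo, Geng, Lyons and Yang~\cite{BGLY} for rough paths. Height functions come from~\cite{HL}. The limit in {\bf(AR)} exists by the supermultiplicativity of Chang, Lyons and Ni~\cite{CLN} and the non-vanishing theorem of Boedihardjo and Geng~\cite{BG}.

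The closest works to ours are two recent papers. Medwed~\cite{Med} proves {\bf(AR)} for paths in Banach spaces by combining Stone--Weierstrass approximation with the fact that moments detect the support of a signed measure. Schell~\cite{Sch} pushes the increments of a path forward along its running signature, and recovers {\bf(AL0)}, {\bf(RF)} and {\bf(AR)} from the resulting measure. Both devices appear in Section~\ref{sec:marked}, and we claim no novelty for $d=1$.

\item For a probability measure with uniform marginals, the numbers $\Phi_m^\bpi$ are the pattern densities of a permuton. They determine the measure by Hoppen, Kohayakawa, Moreira, R\'ath and Sampaio~\cite{HKMRS}; see Borga and Lin~\cite{BoL} for higher dimensions. No cancellation occurs in that setting. Our marked hyperplanes resemble the anchors in the uniqueness theorem of Borgs, Chayes and Lov\'asz~\cite{BCL} for graph limits.
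\end{enumerate}

Diehl, Ebrahimi-Fard, Harang and Tindel~\cite{DEHT} study \eqref{eq:sig} for $d=2$ with a mixed partial derivative in place of $\hat d\bx$; see also~\cite{ARS}. We work with general vector measures, so Theorem~\ref{thm:main} describes the fibres of their full signature as well. Diehl and Schmitz~\cite{DS} characterize the fibres of a discrete sums signature. Bischoff and Lee~\cite{BL} treat Kapranov's surface signature, a different invariant, for piecewise linear surfaces. We know of no earlier description of the fibres of \eqref{eq:sig} for $d\ge2$.

\subsection{Notation}
We fix a finite-dimensional real normed space $E$; for maps, $E=\Lambda^dV$ with its Euclidean norm. The space $E^{\otimes m}$ carries the injective norm
\[
\|v\|=\max\{\ip{\ell_1\otimes\dots\otimes\ell_m,v}:\ell_i\in E^*,\ \|\ell_i\|\le1\},
\]
and $\|v\|_\wedge\ge\|v\|$ denotes the projective norm.

\begin{center}
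\begin{tabular}{lll}
\hline
Symbol & Meaning & Section\\
\hline
$|\mu|$, $\|\mu\|$, $\mu|_B$ & variation, total mass and restriction of a measure & \ref{sec:def}\\
$u^\mu$, $\mu^\circ$ & normalizing map and normal form & \ref{sec:def}\\
$K$, $h$ & frame, height system & \ref{sec:def}\\
$\Phi(\mu;a)$, $q_a$ & marked signature, profile & \ref{sec:marked}\\
$Z_m$, $\zeta$ & size of level $m$, growth rate & \ref{sec:marked}\\
$\mu^\red$ & reduced form & \ref{sec:inj}\\
\hline
\end{tabular}
\end{center}

\section{Jacobian Measures and Tree-Like Equivalence}\label{sec:def}

In this section we extend $\Phi$ from maps to measures and define tree-like equivalence. Proposition~\ref{prop:nomap} will show that the passage to measures is needed.

\subsection{The Signature of a Measure}

\begin{definition}
Let $\cM$ be the space of $E$-valued Borel measures $\mu$ on $\cube$ for which every hyperplane $\{s_j=r\}$ is $|\mu|$-null. The \emph{signature} $\Phi(\mu)$ of $\mu\in\cM$ consists of $\Phi_0(\mu)=1$ and the tensors
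\[
\Phi_m^\bpi(\mu)=\mu^{\otimes m}(D_\bpi^m)\in E^{\otimes m},\qquad m\ge1,\ \bpi\in\Sigma_m^d.
\]
\end{definition}

The \emph{Jacobian measure} of a Lipschitz map is $\mu_\bx=\hat d\bx\,d\bs$. We have $\Phi(\bx)=\Phi(\mu_\bx)$, and $\|\mu_\bx\|$ is the $d$-dimensional area of $\bx$ counted with multiplicity. Coordinate hyperplanes in $\cube$, and configurations in $(\cube)^m$ with a tie in some coordinate, form null sets. We ignore them without comment.

For disjoint Borel sets $D_k\subset(\cube)^m$, the polar decomposition gives
\begin{equation}\label{eq:basic}
\sum_k\|(\mu_1\otimes\dots\otimes\mu_m)(D_k)\|_\wedge\le(|\mu_1|\otimes\dots\otimes|\mu_m|)\Big(\bigcup_kD_k\Big),
\end{equation}
and telescoping gives
\begin{equation}\label{eq:cont}
\sum_k\|\mu^{\otimes m}(D_k)-\nu^{\otimes m}(D_k)\|_\wedge\le m\max(\|\mu\|,\|\nu\|)^{m-1}\|\mu-\nu\|.
\end{equation}
Subdividing a product of two domains yields the shuffle identity
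\begin{equation}\label{eq:shuffle}
\Phi_m^\bpi(\mu)\otimes\Phi_n^{\bpi'}(\mu)=\sum_{\bpi''}\Phi_{m+n}^{\bpi''}(\mu),
\end{equation}
where $\bpi''$ runs over the indices which order the first $m$ points by $\bpi$ and the last $n$ by $\bpi'$.

\subsection{Reparametrization}

\begin{definition}
For $\mu\ne0$, let $u_j^\mu(r)=|\mu|\{s_j\le r\}/\|\mu\|$ and $u^\mu(\bs)=(u_1^\mu(s_1),\dots,u_d^\mu(s_d))$. The \emph{normal form} of $\mu$ is the pushforward $\mu^\circ=u^\mu_*\mu$, and $0^\circ=0$. Two measures \emph{agree up to reparametrization} if they have the same normal form.
\end{definition}

This generalizes parametrization at constant speed. The normal form is unchanged when $\mu$ is pushed forward by a product of increasing homeomorphisms of $[0,1]$.

\begin{lemma}\label{lem:normal}
We have $\mu^\circ\in\cM$ and $\Phi(\mu^\circ)=\Phi(\mu)$. If $\mu\neq0$, then $u^\mu$ is injective off a $|\mu|$-null Borel set, so that $\|u^\mu_*(\mu|_B)\|=|\mu|(B)$ for every Borel set $B$.
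\end{lemma}
\begin{proof}
Each $u_j^\mu$ is continuous and nondecreasing, and $u^\mu_*|\mu|$ has uniform marginals. Hence $\mu^\circ\in\cM$, and $u^\mu$ preserves all the coordinate orders of $|\mu|^{\otimes m}$-almost every configuration. Each $u^\mu_j$ has countably many maximal intervals of constancy. The points with $s_j$ in one of these form a $|\mu|$-null set, and $u^\mu$ is injective off the union of these sets over $j$.
\end{proof}

\subsection{Height Systems}

\begin{definition}
A \emph{frame} is a product $K=K_1\times\dots\times K_d$ of closed sets with $\{0,1\}\subset K_j\subset[0,1]$. A \emph{gap} in direction $j$ is a component $I$ of $[0,1]\setminus K_j$, and $\{\bs:s_j\in I\}$ is the corresponding \emph{gap slab}. A \emph{$K$-box} is a box $\prod_j[\alpha_j,\beta_j]$ with $\alpha_j,\beta_j\in K_j$. The frame is \emph{balanced} for $\mu$ if $\mu(R)=0$ for every $K$-box $R$ whose $j$-th side, for some $j$, is the closure of a gap in direction $j$.
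\end{definition}

By Stokes' theorem, $\mu_\bx(R)=0$ says that every projection of $\bx|_{\partial R}$ to a $d$-plane encloses signed volume zero.

\begin{definition}\label{def:height}
Let $h_1,\dots,h_d:[0,1]\to[0,1]$ be lower semicontinuous functions which vanish at $0$ and $1$. Put $H(\bs)=\max_jh_j(s_j)$, and note that $K^\lambda=\{H\le\lambda\}$ is a frame. We call $h=(h_1,\dots,h_d)$ a \emph{height system} for $\mu\in\cM$ if
\begin{itemize}
\item[\bf(H1)] $|\mu|\{H=\lambda\}=0$ for every $\lambda>0$;
\item[\bf(H2)] $K^\lambda$ is balanced for $\mu$ for every $\lambda\in[0,1]$.
\end{itemize}
The restriction $\mu|_{K^0}$ is then a \emph{pruning} of $\mu$. The pruning is \emph{one-directional} if at most one $h_j$ is nonzero.
\end{definition}

\begin{definition}
A measure is \emph{reduced} if it has no pruning other than itself. Two measures are \emph{tree-like equivalent}, written $\mu\sim\nu$, if some pruning of $\mu$ and some pruning of $\nu$ agree up to reparametrization. For Lipschitz maps, $\bx\sim\by$ means $\mu_\bx\sim\mu_\by$.
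\end{definition}

These definitions do not mention the signature. As a first example, suppose that $\bx$ is folded, meaning that on a slab $\{\alpha\le s_j\le\beta\}$ it is invariant under $s_j\mapsto\alpha+\beta-s_j$. A tent function $h_j$ over $(\alpha,\beta)$ then prunes that slab.

For a one-directional system, {\bf(H2)} says that the \emph{slice path} $r\mapsto\mu(\{s_j\le r\}\cap\,\cdot\,)$, viewed as a path of measures in the other $d-1$ coordinates, closes up over every gap. The next example shows that this special case is not enough.

\begin{example}\label{ex:smooth}
For symmetry we work on $[-1,1]^2$. Let $\psi(r)=e^{-1/r}$ for $r>0$ and $\psi(r)=0$ otherwise, and set
\[
f(s,t)=s\,\psi(t^2-s^2)+t\,\psi(s^2-t^2).
\]
This is the Jacobian of the smooth map $\bx(s,t)=(\int_0^sf(r,t)\,dr,\ t)$. Take $h_1(r)=h_2(r)=1-|r|$. The level sets of $H$ are null, and $K^\lambda$ has the single gap $(-\rho,\rho)$ in each direction, where $\rho=1-\lambda$. The function
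\[
\int_{-\rho}^\rho f(s,t)\,ds=t\int_{-\rho}^\rho\psi(s^2-t^2)\,ds
\]
is odd and vanishes for $|t|\ge\rho$. Its integral over any interval with endpoints outside $(-\rho,\rho)$ is therefore zero. Since $f$ is symmetric, {\bf(H2)} holds. Thus $\mu_\bx$ prunes to zero, and $\bx$ has trivial signature by Proposition~\ref{prop:inv} below.

On the other hand, for any $\alpha<\beta$ the odd part of $t\mapsto\int_\alpha^\beta f(s,t)\,ds$ is $t\int_\alpha^\beta\psi(s^2-t^2)\,ds$, which is nonzero for small $t\ne0$. So both slice paths are injective, and $\mu_\bx$ has no nontrivial one-directional pruning.
\end{example}

\section{Invariance Properties}\label{sec:inv}

Here we show that tree-like equivalent measures have the same signature. For a frame $K$, define the \emph{collapse} $c:\cube\to K$ by $c(\bs)_j=\min(K_j\cap[s_j,1])$.

\begin{lemma}\label{lem:box}
Let $K$ be a frame.
\begin{enumerate}
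\item[(a)] If $\sigma\in\cM$ vanishes on all $K$-boxes, then $c_*\sigma=0$ and $\sigma|_K=0$.
\item[(b)] If $K$ is balanced for $\mu$, then $\mu(R)=\mu(R\cap K)$ for every $K$-box $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a $K$-box $R=\prod_j[0,\beta_j]$ we have $c^{-1}(R\cap K)=R$. The sets $R\cap K$ include $K$, are closed under intersection, and generate the Borel sets of $K$. Hence $c_*\sigma=0$. If a Borel set $B\subset K$ avoids the countably many hyperplanes through endpoints of gaps, then $c^{-1}(B)=B$, so $\sigma(B)=0$. These hyperplanes are null.

(b) Enumerate the gap slabs as $S_1,S_2,\dots$; their union is $\cube\setminus K$. Cutting $R$ at the endpoints of the first $n$ gaps writes $R\cap(S_1\cup\dots\cup S_n)$ as a finite union of non-overlapping $K$-boxes, each with a gap as a side. This set therefore has $\mu$-measure zero. Let $n\to\infty$.
\end{proof}

\begin{proposition}\label{prop:inv}
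Every pruning of $\mu$ has the same signature as $\mu$. Consequently $\mu\sim\nu$ implies $\Phi(\mu)=\Phi(\nu)$.
\end{proposition}
\begin{proof}
Let $h$ be a height system and $\lambda\le\lambda'$. Put $K=K^\lambda$ and $\delta=\mu|_{K^{\lambda'}}-\mu|_K$. Every $K$-box is a $K^{\lambda'}$-box, so $\delta$ vanishes on $K$-boxes by Lemma~\ref{lem:box}(b). Thus $c_*\delta=0$, where $c$ is the collapse onto $K$.

Expand $(\mu|_K+\delta)^{\otimes m}(D_\bpi^m)$. Up to the order of the tensor factors, a term with exactly one factor $\delta$ has the form $\int\phi(\bz)\otimes d\delta(\bz)$, where $\phi(\bz)$ is the $(\mu|_K)^{\otimes(m-1)}$-measure of a section of $D^m_\bpi$. Replacing $\bz$ by $c(\bz)$ does not change how its coordinates compare with those of $|\mu|$-almost every point of $K$. Hence $\phi=\phi\circ c$ and the term vanishes. By \eqref{eq:basic}, the terms with at least two factors $\delta$ give
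\[
\|\Phi_m^\bpi(\mu|_{K^{\lambda'}})-\Phi_m^\bpi(\mu|_{K^\lambda})\|\le2^m\|\mu\|^{m-2}\|\delta\|^2.
\]
By {\bf(H1)}, the function $\lambda\mapsto|\mu|(K^\lambda)$ is continuous on $[0,1]$. We can therefore go from $K^0$ to $K^1=\cube$ in $N$ steps, each with $\|\delta\|\le\|\mu\|/N$. The total change is at most $2^m\|\mu\|^m/N$, and $N$ is arbitrary. The last assertion follows from Lemma~\ref{lem:normal}.
\end{proof}

\section{Marked Signatures}\label{sec:marked}

In this section we refine the signature by recording on which side of certain hyperplanes each point lies. The main result is that the points whose hyperplanes raise the growth rate of the signature make no contribution to it.

\subsection{Markings and Growth Rates}
A \emph{cut} is a pair $(j,r)$, standing for the hyperplane $\{s_j=r\}$. A \emph{marking} $a$ is a finite list of cuts. The \emph{$a$-colour} of a point $\bs$ is the list of truth values of $s_j>r$, for $(j,r)$ in $a$. The \emph{$a$-label} of a configuration $(\bt_1,\dots,\bt_m)$ consists of its index $\bpi\in\Sigma_m^d$ and the $m$ colours of its points. Let $D_\omega(a)$ be the set of configurations with label $\omega$. It may be empty, and the set of possible labels depends only on $m$, $d$ and the length of $a$.

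\begin{definition}
The \emph{marked signature} $\Phi(\mu;a)$ consists of $\Phi_0=1$ and the tensors $\Phi_m^\omega(\mu;a)=\mu^{\otimes m}(D_\omega(a))$. We set
\[
Z_m(\mu;a)=\sum_\omega\|\Phi_m^\omega(\mu;a)\|,\qquad\zeta(\mu;a)=\sup_{m\ge1}Z_m(\mu;a)^{1/m},
\]
and omit $a$ when it is empty. A marking is \emph{in} a frame $K$ if $r\in K_j$ for each of its cuts $(j,r)$. We write $\zeta(\mu;K)$ for the supremum of $\zeta(\mu;a)$ over all markings in $K$.
\end{definition}

Note that $\zeta(\mu)$ depends only on $\Phi(\mu)$ and equals $\zeta(\mu;\{0,1\}^d)$. Let $ab$ denote the concatenation of two markings. Each $D_\omega(a)$ is a union of sets $D_{\omega'}(ab)$. Hence $\Phi_m(\mu;a)$ is a linear function of $\Phi_m(\mu;ab)$, and by \eqref{eq:basic}
\begin{equation}\label{eq:mono}
Z_m(\mu;a)\le Z_m(\mu;ab)\le\|\mu\|^m.
\end{equation}
The number $Z_m(\mu;a)$ depends only on the set of cuts in $a$. Since hyperplanes are null, each $\Phi_m^\omega(\mu;a)$ is continuous in the positions $r$ of the cuts.

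We identify a point $\bz\in\cube$ with the marking $((1,z_1),\dots,(d,z_d))$, and write $K\vee\bz$ for the frame $\prod_j(K_j\cup\{z_j\})$. A sequence of markings $a_0,a_1,\dots$ in $K$ is \emph{exhausting} if each is an initial segment of the next and their cuts are dense in every $K_j$. Any marking in $K$ can serve as $a_0$. Continuity and \eqref{eq:mono} give
\begin{equation}\label{eq:exhaust}
\zeta(\mu;K\vee\bz)=\sup_n\zeta(\mu;a_n\bz).
\end{equation}

\subsection{Profiles}
The \emph{profile} of $\bz$ relative to $a$ is $q_a(\bz)=\Phi(\mu;a\bz)$. Listing its coordinates, we regard $q_a$ as a continuous map $\cube\to\R^\N$. A \emph{polynomial} on $\R^\N$ involves finitely many coordinates. By the Stone--Weierstrass theorem, a compactly supported signed measure on $\R^\N$ which annihilates all polynomials is zero.

A \emph{test} $T$ of level $m$ assigns to each label $\omega$ a functional $T_\omega=\ell_1\otimes\dots\otimes\ell_m$ with all $\|\ell_i\|\le1$. We put $\ip{T,\Phi(\mu;a)}=\sum_\omega\ip{T_\omega,\Phi_m^\omega(\mu;a)}$, so that
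\begin{equation}\label{eq:dual}
Z_m(\mu;a)=\max_T|\ip{T,\Phi(\mu;a)}|.
\end{equation}
Every polynomial in a profile is a linear combination of products of tests.

\begin{lemma}\label{lem:glue}
Let $R\subset\cube$ be the set of points whose $a$-colour lies in a given set $C$. Let $\ell\in E^*$ with $\|\ell\|\le1$, and let $T_1,\dots,T_N$ be tests of levels $m_1,\dots,m_N$, where $N\ge0$. There is a test $T$ of level $1+\sum_im_i$, independent of $\mu$, such that
\[
\int_R\prod_{i=1}^N\ip{T_i,q_a(\bz)}\,d(\ell\mu)(\bz)=\ip{T,\Phi(\mu;a)}.
\]
Moreover, $T_\omega=0$ unless the first colour of $\omega$ lies in $C$.
\end{lemma}
\begin{proof}
By Fubini's theorem, the left side is an integral over configurations made of $\bz$ followed by $N$ blocks of $m_1,\dots,m_N$ points. The $a$-label $\omega$ of the whole configuration determines the $a$-colour of $\bz$ and the $a\bz$-label $\omega_i$ of the $i$-th block. Take $T_\omega=\ell\otimes(T_1)_{\omega_1}\otimes\dots\otimes(T_N)_{\omega_N}$ if the first colour is in $C$, and $T_\omega=0$ otherwise.
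\end{proof}

\subsection{Points which Raise the Growth Rate}
We need a classical fact, which is also central in~\cite{Med}.

\begin{lemma}\label{lem:moment}
Let $\tau$ be a compactly supported finite signed measure on $\R$. If there are $C,\rho\ge0$ with $|\int y^N\,d\tau|\le C\rho^N$ for all $N\ge0$, then $\tau$ is supported in $[-\rho,\rho]$.
\end{lemma}
\begin{proof}
The Cauchy transform $\int(w-y)^{-1}d\tau(y)$ is holomorphic off $\R$ and equals $\sum_Nw^{-N-1}\int y^Nd\tau$ for large $|w|$. The series converges for $|w|>\rho$, so the transform extends holomorphically across $\R\setminus[-\rho,\rho]$. By Stieltjes inversion, $\tau$ vanishes there.
\end{proof}

\begin{proposition}\label{prop:key}
Let $R$ be a union of $a$-colour classes, let $\theta\ge\zeta(\mu;a)$, and let $W=\{\bz:\zeta(\mu;a\bz)\le\theta\}$. Then $W$ is closed, and for every polynomial $p$,
\[
\int_{R\setminus W}p(q_a(\bz))\,d\mu(\bz)=0.
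\]
\end{proposition}
\begin{proof}
Fix $\ell\in E^*$ with $\|\ell\|\le1$, and let $\sigma=(q_a)_*(\ell\mu|_R)$. Let $\psi=\ip{T,\cdot}$ for a test $T$ of level $k\ge1$, and let $p$ be a product of tests of total level $k'$. By Lemma~\ref{lem:glue} and \eqref{eq:dual},
\[
\Big|\int\psi^Np\,d\sigma\Big|\le Z_{1+k'+kN}(\mu;a)\le\theta^{1+k'}(\theta^k)^N.
\]
Lemma~\ref{lem:moment}, applied to $\psi_*(p\sigma)$, shows that $p$ has $\sigma$-integral zero over the open set $O_T=\{|\psi|>\theta^k\}$. This holds for all such products $p$, hence for all polynomials, so $\sigma|_{O_T}=0$. Therefore the union $O$ of the sets $O_T$, over all tests of all levels $k\geq1$, misses the support of $\sigma$. By \eqref{eq:dual}, $q_a^{-1}(O)$ is the complement of $W$. Thus $W$ is closed, and $\int_{R\setminus W}p\circ q_a\,d(\ell\mu)=\int_Op\,d\sigma=0$ for every polynomial $p$. Since $\ell$ was arbitrary, the claim follows.
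\end{proof}

\section{Admissible Frames}\label{sec:adm}

We now study the frames which retain all the information seen by their own markings. They will be the sublevel sets of our height systems.

\begin{definition}
A frame $K$ is \emph{admissible} for $\mu$ if $\Phi(\mu;a)=\Phi(\mu|_K;a)$ for every marking $a$ in $K$.
\end{definition}

The whole cube is admissible. The \emph{join} of a chain of frames is the frame whose $j$-th factor is the closure of the union of their $j$-th factors.

\begin{lemma}\label{lem:adm}
Let $\mu\in\cM$.
\begin{enumerate}
\item[(a)] A frame $K$ is admissible if and only if $\Phi_m^\omega(\mu;a)=0$ whenever $a$ is a marking in $K$ containing the two cuts which bound a gap slab, and $\omega$ places the first point in that slab.
\item[(b)] If $K$ is admissible, then $K$ is balanced and $\zeta(\mu;K)=|\mu|(K)$.
\item[(c)] Let $K\subset K'$ be frames with $K'$ admissible. Then $\zeta(\mu;K)=\zeta(\mu|_{K'};K)$, and $K$ is admissible for $\mu$ if and only if it is admissible for $\mu|_{K'}$.
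\item[(d)] The intersection and the join of a nonempty chain of admissible frames are admissible. Their $|\mu|$-masses are the infimum and the supremum of the masses in the chain.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The condition is necessary because $\mu|_K$ has no mass in a gap slab. Conversely, assume that it holds. By relabelling, it holds with any point in place of the first. Let $a$ be a marking in $K$, let $U_n$ be the union of the first $n$ gap slabs, and let $b$ list the cuts which bound them. In each $D_\omega(ab)$, either some specified point lies in one of these slabs, and the $\mu^{\otimes m}$-measure is zero, or no point lies in $U_n$. So $\mu$ and $\mu|_{\cube\setminus U_n}$ have the same signature marked by $ab$, and hence by $a$. Let $n\to\infty$ and use \eqref{eq:cont}.

(b) The first level gives $\mu(R)=\mu(R\cap K)$ for all $K$-boxes $R$, so $K$ is balanced. For $a$ in $K$ we have $\zeta(\mu;a)=\zeta(\mu|_K;a)\le|\mu|(K)$. In the other direction, the unions of colour classes of markings in $K$ form an algebra whose trace on $K$ generates the Borel sets of $K$. Hence $\sup_aZ_1(\mu|_K;a)=|\mu|(K)$.

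(c) For every marking $a$ in $K$ we have $\Phi(\mu;a)=\Phi(\mu|_{K'};a)$.

(d) By second countability, the intersection $K$ is that of a decreasing sequence $K^n$ from the chain. Then $\mu|_{K^n}\to\mu|_K$ in total variation, and both claims follow from \eqref{eq:cont}.

Similarly, the join $K$ is that of an increasing sequence $K^n$. Let $U=\bigcup_nK^n$. By \eqref{eq:cont}, $\Phi(\mu;a)=\Phi(\mu|_U;a)$ for each marking $a$ in some $K^n$. By continuity in the cuts, the same holds for all markings in $K$. In particular $\mu-\mu|_U$ vanishes on $K$-boxes, so $\mu|_K=\mu|_U$ by Lemma~\ref{lem:box}(a). Both claims follow.
\end{proof}

\begin{proposition}\label{prop:hull}
Let $L\subset K'$ be frames with $K'$ admissible. There is an admissible frame $K$ with $L\subset K\subset K'$ and $|\mu|(K)=\zeta(\mu;L)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:adm}(c), we may assume that $\mu=\mu|_{K'}$. Put $\theta=\zeta(\mu;L)$, and consider the frames $K$ with $L\subset K\subset K'$ and $\zeta(\mu;K)\le\theta$. Each $Z_m(\mu;a)$ is continuous in the cuts, so this family is closed under joins of chains. Let $K$ be a maximal element, given by Zorn's lemma. By Lemma~\ref{lem:adm}(b), it is enough to show that $K$ is admissible.

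Suppose that it is not. By Lemma~\ref{lem:adm}(a), there are a gap slab $S$, a marking $a_0$ in $K$ containing the cuts which bound $S$, and a label $\omega$ with first point in $S$, such that $\Phi_m^\omega(\mu;a_0)\ne0$. Let $R$ be the colour class of the first point, which lies in $S$ up to a null set. Integrating the first point last gives
\[
\Phi_m^\omega(\mu;a_0)=\int_Rd\mu(\bz)\otimes\Phi_{m-1}^{\omega'}(\mu;a_0\bz),
\]
where $\omega'$ is the induced label of the other points. So some coordinate $\phi$ of $q_{a_0}$ satisfies $\int_R\phi\,d\mu\ne0$.

Extend $a_0$ to an exhausting sequence $(a_n)$ in $K$, and let $W_n=\{\bz:\zeta(\mu;a_n\bz)\le\theta\}$. These sets decrease; let $W$ be their intersection. The function $\phi$ is linear in $q_{a_n}$, the set $R$ is a union of $a_n$-colour classes, and $\zeta(\mu;a_n)\le\theta$. Proposition~\ref{prop:key} gives $\int_{R\setminus W_n}\phi\,d\mu=0$ for all $n$, and therefore
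\[
\int_{R\cap W}\phi\,d\mu=\int_R\phi\,d\mu\ne0.
\]
Hence there is a point $\bz\in W\cap S\cap K'$. By \eqref{eq:exhaust}, $\zeta(\mu;K\vee\bz)\le\theta$. Since $\bz\in S$, the frame $K\vee\bz\subset K'$ is strictly larger than $K$, which contradicts maximality.
\end{proof}

\section{Injectivity}\label{sec:inj}

This section proves the main theorem.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $\mu,\nu\in\cM$; in particular, these may be the Jacobian measures of any two Lipschitz maps.
\begin{itemize}
\item[\bf(AL0)] $\Phi(\mu)=\Phi(\nu)$ if and only if $\mu\sim\nu$. In particular, $\mu$ has trivial signature if and only if it prunes to zero.
\item[\bf(RF)] The measure $\mu$ has a reduced pruning. The reduced measures with signature $\Phi(\mu)$ are exactly those of least mass with this signature, and they all have the same normal form, denoted $\mu^\red$.
\item[\bf(AR)] For any norms $\|\cdot\|_m$ on $E^{\otimes m}$ between the injective and projective norms,
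\[
\lim_{m\to\infty}\Big(\sum_{\bpi\in\Sigma_m^d}\|\Phi_m^\bpi(\mu)\|_m\Big)^{1/m}=\zeta(\mu)=\|\mu^\red\|.
\]
\end{itemize}
\end{theorem}

The proof rests on the next two propositions. We first deduce {\bf(AL0)} and {\bf(RF)} from them.

\begin{proposition}\label{prop:unique}
If $\Phi(\mu)=\Phi(\nu)$ and $\|\mu\|=\|\nu\|=\zeta(\mu)$, then $\mu^\circ=\nu^\circ$.
\end{proposition}

\begin{proposition}\label{prop:prune}
Every $\mu\in\cM$ has a pruning of mass $\zeta(\mu)$.
\end{proposition}

\begin{proof}[Proof of {\bf(AL0)} and {\bf(RF)}]
If $\Phi(\mu)=\Phi(\nu)$, then $\zeta(\mu)=\zeta(\nu)$, and the prunings given by Proposition~\ref{prop:prune} agree up to reparametrization by Propositions~\ref{prop:inv} and~\ref{prop:unique}. The converse is Proposition~\ref{prop:inv}.

By \eqref{eq:mono}, every measure with signature $\Phi(\mu)$ has mass at least $\zeta(\mu)$. If equality holds, the measure is reduced, since a proper pruning would have the same signature and smaller mass. If equality fails, the measure is not reduced, by Proposition~\ref{prop:prune}. Together with Propositions~\ref{prop:unique} and~\ref{prop:prune}, this proves {\bf(RF)}, and Lemma~\ref{lem:normal} gives $\|\mu^\red\|=\zeta(\mu)$.
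\end{proof}

\subsection{Locating a Point}
When the marked signature grows at the largest possible rate, the profile of a point determines its normalized position.

\begin{lemma}\label{lem:sep}
Let $\|\mu\|=\|\nu\|=A>0$ and $\bz,\bz'\in\cube$. Suppose that $\Phi_m(\mu;a\bz)=\Phi_m(\nu;a\bz')$ for all pairs $(m,a)$ in some family, and that the supremum of $Z_m(\mu;a\bz)^{1/m}$ over this family is $A$. Then $u^\mu(\bz)=u^\nu(\bz')$.
\end{lemma}
\begin{proof}
Fix $j$, and put $p=u_j^\mu(z_j)$ and $p'=u_j^\nu(z_j')$. For $(m,a)$ in the family, let $Y_n$ be the sum of $\|\Phi_m^\omega(\mu;a\bz)\|$ over the labels which place exactly $n$ points on the lower side of the cut $(j,z_j)$. By \eqref{eq:basic},
\[
Y_n\le A^m\binom mnp^n(1-p)^{m-n}.
\]
The same numbers $Y_n$ arise from $\nu$ and $\bz'$, so the bound also holds with $p'$ in place of $p$. Take the geometric mean of the two bounds and sum over $n$:
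\[
Z_m(\mu;a\bz)^{1/m}\le A\Big(\sqrt{pp'}+\sqrt{(1-p)(1-p')}\Big).
\]
By the Cauchy--Schwarz inequality, the bracket is less than $1$ unless $p=p'$.
\end{proof}

\begin{lemma}\label{lem:push}
Let $\sigma$ be an $E$-valued Borel measure on a $\sigma$-compact metric space $X$. Let $q:X\to\R^\N$ and $u:X\to\cube$ be continuous, with every coordinate of $q$ bounded. Suppose that $q(\bz)=q(\bz')$ implies $u(\bz)=u(\bz')$, and that $\int p\circ q\,d\sigma=0$ for every polynomial $p$. Then $u_*\sigma=0$.
\end{lemma}
\begin{proof}
By Stone--Weierstrass, $q_*\sigma=0$. Let $B=u^{-1}(F)$ with $F$ closed. Then $q(B)$ is $\sigma$-compact, hence Borel, and $B=q^{-1}(q(B))$. So $u_*\sigma(F)=0$ for all closed $F$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique}]
We may assume that $A=\|\mu\|>0$. Let $X$ be the disjoint union of two cubes. On the first, take $\sigma=\mu$, $q(\bz)=\Phi(\mu;\bz)$ and $u=u^\mu$. On the second, take $\sigma=-\nu$, $q(\bz)=\Phi(\nu;\bz)$ and $u=u^\nu$. Since $\Phi(\mu)=\Phi(\nu)$, Lemma~\ref{lem:glue} with $a$ empty shows that $\int p\circ q\,d\sigma=0$ for all polynomials $p$.

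By \eqref{eq:mono}, $\zeta(\mu;\bz)=\zeta(\nu;\bz)=A$ for every $\bz$. Lemma~\ref{lem:sep}, applied to the pairs $(\mu,\mu)$, $(\mu,\nu)$ and $(\nu,\nu)$, shows that $q$ determines $u$ on $X$. Lemma~\ref{lem:push} gives $\mu^\circ-\nu^\circ=u_*\sigma=0$.
\end{proof}

\subsection{Construction of Height Systems}
The next lemma will provide condition {\bf(H1)}.

\begin{lemma}\label{lem:nojump}
Let $K\subset K'$ be admissible frames with $|\mu|(K)<|\mu|(K')$. Then there is an admissible frame strictly between $K$ and $K'$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:adm}(c), we may assume that $\mu=\mu|_{K'}$. Put $A=\|\mu\|$, and suppose that no such frame exists. For $\bz\in K'\setminus K$, the frame which Proposition~\ref{prop:hull} provides for $L=K\vee\bz$ must then be $K'$. Hence
\begin{equation}\label{eq:full}
\zeta(\mu;K\vee\bz)=A\qquad\text{for all }\bz\in K'\setminus K.
\end{equation}
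Choose a gap slab $S$ of $K$ with $|\mu|(S)>0$, and an exhausting sequence $(a_n)$ in $K$ such that $a_0$ contains the cuts bounding $S$. On the $\sigma$-compact set $X=S\cap K'$, define $q=(q_{a_n})_{n\ge0}$.

A polynomial in $q$ is a polynomial in a single $q_{a_n}$. By Lemma~\ref{lem:glue}, its integral over $S$ is a linear combination of components of $\Phi(\mu;a_n)$ whose first point lies in $S$. These vanish by Lemma~\ref{lem:adm}(a). Moreover, \eqref{eq:exhaust}, \eqref{eq:full} and Lemma~\ref{lem:sep} show that $q$ determines $u^\mu$ on $X$. Lemma~\ref{lem:push} now gives $u^\mu_*(\mu|_S)=0$. By Lemma~\ref{lem:normal}, this contradicts $|\mu|(S)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:prune}]
Write $\zeta=\zeta(\mu)$. Proposition~\ref{prop:hull}, with $L=\{0,1\}^d$ and $K'=\cube$, gives an admissible frame $K^*$ of mass $\zeta$. Let $\cC$ be a maximal chain of admissible frames containing $K^*$ as its least element. It contains $\cube$. The intersection and the join of a nonempty subfamily of $\cC$ are admissible by Lemma~\ref{lem:adm}(d), and are comparable with every member of $\cC$. So they belong to $\cC$.

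We claim that every $\theta\in[\zeta,\|\mu\|]$ is the mass of a member of $\cC$. Let $K^-$ be the join of the members of mass at most $\theta$, and let $K^+$ be the intersection of those of mass at least $\theta$. If the claim fails, Lemma~\ref{lem:adm}(d) gives $|\mu|(K^-)<\theta<|\mu|(K^+)$. Every member of $\cC$ is contained in $K^-$ or contains $K^+$. The frame given by Lemma~\ref{lem:nojump} could then be added to $\cC$, a contradiction.

For $\lambda\in[0,1]$, let $K^\lambda$ be the largest member of $\cC$ with
\begin{equation}\label{eq:mass}
|\mu|(K^\lambda)=\zeta+\lambda(\|\mu\|-\zeta).
\end{equation}
These frames increase with $\lambda$, and $K^1=\cube$. For $\lambda<1$, the frame $\bigcap_{\lambda'>\lambda}K^{\lambda'}$ belongs to $\cC$, contains $K^\lambda$ and has the same mass, so it equals $K^\lambda$. We may therefore define
\[
h_j(r)=\min\{\lambda:r\in K_j^\lambda\},
\]
and then $\{h_j\le\lambda\}=K_j^\lambda$. Thus $h_j$ is lower semicontinuous and vanishes at $0$ and $1$, and $\{H\le\lambda\}=K^\lambda$. Condition {\bf(H1)} follows from \eqref{eq:mass}, and {\bf(H2)} from Lemma~\ref{lem:adm}(b). The pruning $\mu|_{K^0}$ has mass $\zeta$.
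\end{proof}

\subsection{The Area Formula}
We have already shown that $\zeta(\mu)=\|\mu^\red\|$. It remains to replace the supremum in the definition of $\zeta$ by a limit.

\begin{proof}[Proof of {\bf(AR)}]
We may assume that $\mu$ is reduced and that $A=\|\mu\|=\zeta(\mu)>0$. Write $Z_m=Z_m(\mu)$. By \eqref{eq:basic}, the sum in {\bf(AR)} lies between $Z_m$ and $A^m$. In \eqref{eq:shuffle}, each $\bpi''$ occurs for exactly one pair $(\bpi,\bpi')$, so $Z_mZ_n\le Z_{m+n}$. Hence $\{m\ge1:Z_m>0\}$ is a nonempty additive semigroup. Let $k$ be its greatest common divisor.

Suppose that $k\ge2$, and let $q(\bz)$ consist of those levels of $\Phi(\mu;\bz)$ which are divisible by $k$. By Lemma~\ref{lem:glue}, the $\mu$-integral of a polynomial in $q$ involves only levels of $\Phi(\mu)$ congruent to $1$ modulo $k$, and these vanish. On the other hand, the supremum of $Z_m(\mu;\bz)^{1/m}$ over multiples $m$ of $k$ is $A$, by \eqref{eq:mono}. So $q$ determines $u^\mu$ by Lemma~\ref{lem:sep}. Lemma~\ref{lem:push} gives $\mu^\circ=0$, a contradiction.

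Thus $k=1$, and $Z_m>0$ for all $m\ge m_0$, say. Fix $n$ with $Z_n>0$ and write $m=ln+r$ with $m_0\le r<m_0+n$. Then $Z_m\ge Z_n^lZ_r$, so $\liminf_mZ_m^{1/m}\ge Z_n^{1/n}$. The supremum of the right side over $n$ is $A$.
\end{proof}

\section{Structure of the Equivalence Classes}\label{sec:structure}

In this section we give a criterion for being reduced, compare general prunings with one-directional ones, and show that reduced forms can lie outside the class of Lipschitz maps.

\subsection{Immersions and Arrays}
For $\mu=f\,d\bs$, let $f_j(r)\in L^1(\square^{d-1},E)$ be the restriction of $f$ to $\{s_j=r\}$.

\begin{proposition}\label{prop:criterion}
Suppose that each $f_j$ is continuous apart from finitely many jumps, and that for every $r$ the segment from $f_j(r-)$ to $f_j(r+)$ avoids $0$. (At $r=0,1$ we use the one available limit.) Then $\mu$ is reduced.
\end{proposition}
\begin{proof}
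Otherwise {\bf(H1)} and {\bf(H2)} give balanced frames $K^n$ with $0<|\mu|(\cube\setminus K^n)\to0$. The norms $\|f_j(r)\|$ are bounded below, so the longest gap of $K^n$ has length tending to zero. Along a subsequence, there are gaps $I_n$ of $K^n$ in a fixed direction $j$ which shrink to a point $r$, and the averages $g_n=|I_n|^{-1}\int_{I_n}f_j$ converge in $L^1$ to a point $g$ of the segment at $r$. Any box in $\square^{d-1}$ is a limit of boxes $R_n$ with vertices in the other factors of $K^n$, and $\int_{R_n}g_n=0$ since $K^n$ is balanced. Hence $g=0$, a contradiction.
\end{proof}

In particular, an array, meaning a density which is constant on the cells of a finite grid, is reduced if no layer is zero and no two adjacent layers are negative multiples of each other.

\begin{corollary}
Two $C^1$ immersions $\bx,\by:\cube\to V$ have the same signature if and only if $\hat d\bx=\hat d(\by\circ\phi)$ for a product $\phi$ of increasing $C^1$ diffeomorphisms of $[0,1]$.
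\end{corollary}
\begin{proof}
Both Jacobian measures are reduced, and $u^{\mu_\bx}$ and $u^{\mu_\by}$ are such products. If the signatures agree, take $\phi=(u^{\mu_\by})^{-1}\circ u^{\mu_\bx}$ and use {\bf(RF)}. The converse is a change of variables.
\end{proof}

\subsection{One-Directional Prunings}
Although Example~\ref{ex:smooth} has no nontrivial one-directional pruning, such prunings generate the equivalence relation in the limit.

\begin{proposition}\label{prop:finite}
Let $\mu$ be absolutely continuous, with a height system $h$. There are Borel sets $G_N$ with $|\mu|(\cube\setminus G_N)\to0$ such that $\mu|_{K^0}$ is obtained from $\mu|_{G_N}$ by at most $Nd$ one-directional prunings.
\end{proposition}
\begin{proof}
We may assume that $d\ge2$. For $1\le i\le N$ and $1\le j\le d$, let
\[
B_{i,j}=\Big\{\bs:\tfrac{i-1}N<h_j(s_j)\le\tfrac iN,\ \ h_k(s_k)\le\tfrac{i-1}N\text{ for all }k\ne j\Big\},
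\]
and let $G_N$ be the union of $K^0$ and these disjoint sets. At a point outside $G_N$, we have $H>0$ and two of the numbers $h_j(s_j)$ are within $1/N$ of $H$. The sets defined by this last condition decrease to the set where $H>0$ and the maximum is attained twice. By Fubini's theorem, the limit set is covered by a Lebesgue null set and countably many sets $\{H=\lambda\}$ with $\lambda>0$. It is $|\mu|$-null by {\bf(H1)}, so $|\mu|(\cube\setminus G_N)\to0$.

We remove the sets $B_{i,j}$ one at a time, in order of decreasing $i$. Let $\nu$ be the current measure when $B_{i,j}$ is next. Put $g_j=h_j$ where $h_j>(i-1)/N$ and $g_j=0$ elsewhere, and put $g_k=0$ for $k\ne j$. Then $g_j$ is lower semicontinuous, and on $\{g_j(s_j)>0\}$ we have $\nu=\mu|_{B_{i,j}}$. It remains to check that $g$ is a height system for $\nu$. Condition {\bf(H1)} holds because $g_j(s_j)=H(\bs)$ on $B_{i,j}$.

For {\bf(H2)}, write the $j$-th coordinate first and let $L=\prod_{k\ne j}K_k^{(i-1)/N}$. If $I$ is a gap of $K_j^\lambda$ with $\lambda\ge(i-1)/N$, then the measure $\mu(I\times\cdot\,)$ vanishes on $L$-boxes. By Lemma~\ref{lem:box}(a),
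\begin{equation}\label{eq:slice}
\mu(I\times B)=0\qquad\text{for all Borel }B\subset L.
\end{equation}
Every gap $I$ of a sublevel set of $g_j$ is of this kind, and for any box $R\subset\square^{d-1}$,
\[
\nu(I\times R)=\mu\big((I\cap K_j^{i/N})\times(R\cap L)\big).
\]
The set $I\cap K_j^{i/N}$ is either empty or obtained from $I$ by deleting countably many gaps of $K_j^{i/N}$. So $\nu(I\times R)=0$ by \eqref{eq:slice}.
\end{proof}

\begin{corollary}
Consider the equivalence relations on absolutely continuous measures which have closed classes in total variation, and which identify each measure with its reparametrizations and its one-directional prunings. Tree-like equivalence is the finest of these.
\end{corollary}
\begin{proof}
It has these properties by Theorem~\ref{thm:main} and \eqref{eq:cont}. By Proposition~\ref{prop:finite}, any relation with these properties identifies a measure with all its prunings.
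\end{proof}

\subsection{Reduced Forms which are not Jacobians}
For $d=1$, the reduced form of a Lipschitz path is again given by a Lipschitz path. This fails for surfaces.

\begin{proposition}\label{prop:nomap}
There is a Lipschitz map $\bx:\square^2\to\R^4$ such that every Lipschitz map $\by$ with $\Phi(\by)=\Phi(\bx)$ has area strictly greater than $\|\mu_\bx^\red\|$.
\end{proposition}
\begin{proof}
Let $v_i=e_1+4^{-i}e_2$ and $w_i=e_3+4^{-i}e_4$ for $i\ge1$. The planes $P_i=\operatorname{span}(v_i,w_i)$ meet pairwise only at $0$. Divide $[0,1)$ into consecutive intervals $I_1,I_1',I_2,I_2',\dots$ with $|I_i|=\kappa i^{-2}$ and $|I_i'|=\kappa2^{-i}$, where $\kappa>0$ is a constant.

We define continuous paths $\gamma$ and $v$. On $I_i$, let $\gamma'=w_i$ and $v=v_i$. On $I_i'$, let $\gamma$ be constant, and let $v$ move at constant speed in the $(e_1,e_2)$-plane, first straight from $v_i$ to $v_{i+1}$ and then once around a circle through $v_{i+1}$. Choose the radius and orientation of the circle so that $\int_{I_i'}v'\wedge v=0$. The radius is $O(2^{-i})$, so $\bx(s,t)=\gamma(s)+tv(s)$ is Lipschitz.

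Define $B$ by $B(s)\,e_1\wedge e_2=\int_0^sv'\wedge v$; it vanishes on every $I_i$ and at $1$. We have $\hat d\bx=w_i\wedge v_i$ over $I_i$, and $\hat d\bx=tB'(s)\,e_1\wedge e_2$ over $I_i'$. Take $h_1=|B|/\max|B|$ and $h_2=0$. This is a height system, since $B'=0$ almost everywhere on each level set of $h_1$, and $B$ has equal values at the two ends of each gap. The pruning $\nu$ is the restriction of $\mu_\bx$ to $\bigcup_iI_i\times[0,1]$. Its $e_3\wedge e_1$-component is Lebesgue measure on this set, so every proper restriction of $\nu$ has a different first level. Thus $\nu$ is reduced.

Suppose that $\by$ is $L$-Lipschitz, with the same signature as $\bx$ and area $\|\nu\|$. By {\bf(RF)}, $\mu_\by^\circ=\nu^\circ$. By Lemma~\ref{lem:normal}, there are then consecutive slabs $Q_i=[\alpha_{i-1},\alpha_i]\times[0,1]$ such that $\hat d\by$ is almost everywhere a multiple of $w_i\wedge v_i$ on $Q_i$, and $\mu_\by(Q_i)=\kappa i^{-2}w_i\wedge v_i$.

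Let $T_i=\by_\#[\![Q_i]\!]$ be the associated integral current, and write $\bM$ for mass. If $\ell$ is a linear functional vanishing on $P_i$ and $g$ is smooth, then $\partial T_i(g\,d\ell)=T_i(dg\wedge d\ell)=0$. So the rectifiable $1$-current $\partial T_i$ is almost everywhere tangent to $P_i$. Two $1$-rectifiable sets have the same tangent line at $\mathcal H^1$-almost every common point, so the currents $\partial T_i$ are mutually singular. Therefore, for every $N$,
\[
\sum_{i\le N}\bM(\partial T_i)=\bM\big(\by_\#\partial[\![Q_1\cup\dots\cup Q_N]\!]\big)\le4L.
\]
By the isoperimetric inequality~\cite[4.2.10]{Fed}, there is a compactly supported integral current $T_i'$ with $\partial T_i'=\partial T_i$ and $\bM(T_i')\le C\,\bM(\partial T_i)^2$, where $C$ is an absolute constant. The form $\omega=dx_3\wedge dx_1$ is exact, so
\[
\kappa i^{-2}=T_i(\omega)=T_i'(\omega)\le C\,\bM(\partial T_i)^2.
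\]
The last two displays imply that the harmonic series converges, a contradiction.
\end{proof}

\section{Universal and Characteristic Properties}\label{sec:univ}

It was noted in~\cite{GLNO} that a description of the fibres would allow the parametrization to be dropped from their Theorem B. We carry this out by the method of Chevyrev and Oberhauser~\cite{CO}.

Let $\cX$ be the set of tree-like equivalence classes of Lipschitz maps $\cube\to V$, with the metric $\rho([\bx],[\by])=\|\mu_\bx^\red-\mu_\by^\red\|$. Let $\bH$ be the Hilbert direct sum of the spaces $(\Lambda^dV)^{\otimes m}$, over all $m$ and $\bpi$, with their Euclidean norms. A \emph{graded normalization} is a bounded, continuous and injective map of the form $\mathcal N(r)=(\tau(r)^mr_m)_{m\ge0}$, with $\tau(r)>0$, defined on $\{r\in\bH:r_0=1\}$. Such maps exist by~\cite{CO}.

We use the following theorem of Giles~\cite{Gil}. If $\cX$ is metrizable, then every subalgebra of $C_b(\cX)$ which contains the constants and separates points is dense in the strict topology. The dual of $C_b(\cX)$ in that topology is the space of finite regular signed Borel measures.

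\begin{theorem}\label{thm:univ}
Let $\mathcal N$ be a graded normalization.
\begin{itemize}
\item[\bf(AN1)] The map $\Phi:\cX\to\bH$ is continuous and injective, and $\|\Phi_m(\bx)\|_\bH\le\|\mu_\bx^\red\|^m/\sqrt{m!}$.
\item[\bf(AN2)] Finite linear combinations of the coordinates of $\mathcal N\circ\Phi$ are dense in $C_b(\cX)$ for the strict topology.
\item[\bf(AN3)] A finite regular signed Borel measure on $\cX$ is determined by the integrals of these coordinates.
\end{itemize}
The last two statements also hold for any other metrizable topology on $\cX$ in which $\Phi$ is continuous.
\end{theorem}
\begin{proof}
Injectivity is {\bf(AL0)}. Relabelling the $m$ points acts freely on $\Sigma_m^d$ and permutes the tensor factors. So each value of the Euclidean norm of $\Phi_m^\bpi(\mu)-\Phi_m^\bpi(\nu)$ occurs for at least $m!$ indices $\bpi$. This gives
\[
\|\Phi_m(\mu)-\Phi_m(\nu)\|_\bH\le\frac1{\sqrt{m!}}\sum_\bpi\|\Phi_m^\bpi(\mu)-\Phi_m^\bpi(\nu)\|_\wedge.
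\]
Applying this to reduced forms, we obtain the decay from \eqref{eq:basic} and continuity from \eqref{eq:cont}.

The element $\mathcal N(\Phi(\bx))$ is the signature of a positive multiple of $\mu_\bx$, so it satisfies \eqref{eq:shuffle}. The coordinates of $\mathcal N\circ\Phi$ therefore span a subalgebra of $C_b(\cX)$ which contains the constants and separates points. The two parts of Giles' theorem give {\bf(AN2)} and {\bf(AN3)}.
\end{proof}

\section{Conclusions and Future Work}

Theorem~\ref{thm:main} identifies the fibres of the mapping space signature in every dimension, and so settles the problem {\bf(AL0)} of~\cite{GLNO}. Together with~\cite{HL}, it shows that our equivalence relation is the classical one when $d=1$. Example~\ref{ex:smooth} and Proposition~\ref{prop:nomap} show two ways in which higher dimensions differ: cancellation can involve several directions at once, and the least area need not be attained by a map.

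We have not addressed the following questions.
\begin{itemize}
\item The other problem about invariance and algebraic structure in~\cite{GLNO}, a composition formula for all components of the signature, is not treated here.
\item Our arguments use every permutation index. What are the fibres of the identity signature, which keeps only $\bpi=(\mathrm{id},\dots,\mathrm{id})$?
\item For H\"older maps the Jacobian need not be a finite measure, and Proposition~\ref{prop:key} no longer applies. Is there an analogue of the theorem of~\cite{BGLY} in that setting?
\end{itemize}

\end{document}
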